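\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ntr}{\overline{\operatorname{tr}}\,}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\mmse}{\operatorname{mmse}}
\newcommand{\diag}{\operatorname{diag}}

\title{The Minimum Leakage in Secure Lossy Transmission of Vector Gaussian Sources with Feedback Is Uncomputable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the secure lossy transmission of a memoryless vector Gaussian source when the legitimate user, who has Gaussian side information, may reply over the public link. Our main result is that, if the transmitter observes the source through noise, the minimum information leakage cannot be computed from the covariance matrix and the distortion constraint. No algorithm distinguishes the instances that allow zero leakage with two messages from those that leak at least one nat per symbol with any number of messages. This holds even if the eavesdropper has no side information. Hence the problem has no solution as a finite log-determinant program, and no computable family of converse bounds is tight. The proof shows that nearly optimal interactive protocols must split the signal space into two orthogonal parts, reconciled in opposite directions. Choosing this splitting is as hard as finding the quantum value of a nonlocal game. In contrast, if the transmitter observes the source exactly and the side information noises are independent, we obtain the whole rate, leakage and distortion region with feedback in closed form.
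\end{abstract}

\section{Introduction}

Wyner~\cite{Wyner} and Csisz\'ar and K\"orner~\cite{CK} showed that a statistical advantage over an eavesdropper can be turned into secrecy. Maurer~\cite{Maurer} and Ahlswede and Csisz\'ar~\cite{AC} showed that more secrecy can be obtained when the legitimate receiver talks back, even in public. One-way problems of this kind often have single-letter solutions, while their two-way versions have remained largely open; see~\cite{GA,AG}.

In secure source coding, a source is described to a legitimate user within a distortion level, and the information reaching an eavesdropper is to be kept small. The one-way problem with side information at both receivers was solved by Villard and Piantanida~\cite{VP}. Models that protect a variable other than the transmitter's observation go back to Yamamoto~\cite{Yamamoto}. They appear in database privacy~\cite{SRP} and, with interaction, in confidential function computation~\cite{Tyagi}.

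The closest works to this one are~\cite{EU,XC}. Ekrem and Ulukus~\cite{EU} studied the problem of~\cite{VP} for vector Gaussian sources. They found the minimum leakage without a rate constraint, and left the full region open. Xu and Chen~\cite{XC} obtained that region. In both papers the answer is an optimization of log-determinants over a few matrices of the size of the source. Answers of this form are the usual goal in vector Gaussian problems, and channel enhancement~\cite{WSS} and the doubling argument~\cite{GN} have supplied many of them.

Here, we ask whether such an answer survives when the legitimate user has a public feedback link. In the model of~\cite{EU} it does, and it becomes a closed form. However, once the transmitter observes the source through noise, no answer of this form, or of any other computable form, exists. From any Turing machine we construct a jointly Gaussian instance with rational parameters. Its minimum leakage is zero if the machine halts, and at least one nat otherwise.

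This has two implications. First, the obstacle is not the lack of a suitable extremal inequality, since every algorithmic way of generating converse bounds fails on some instance. Second, the difficulty does not come from non-Gaussian signals. In the halting case, jointly Gaussian auxiliary random variables attain zero leakage. They have to mix several source letters, and the number of letters has no computable bound.

Earlier undecidability results in information theory concern exact solvability of network coding~\cite{Li}, channels with memory~\cite{BSP}, or quantum channels~\cite{BMZ}. We know of no published result of this kind for memoryless Gaussian sources. Our starting point is the theorem $\mathrm{MIP}^*=\mathrm{RE}$~\cite{JNVWY}. The main new step is a converse that extracts an orthogonal projection from an arbitrary interactive protocol. It borrows the idea of conditioning on weak Gaussian observations from stochastic localization~\cite{Eldan,EM}. It also uses Talagrand's transportation inequality~\cite{Talagrand} and the variational property of I-projections~\cite{Csiszar}.

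\section{Secure Lossy Source Coding with Feedback}

We first describe the problem and state the existing results that we need. Logarithms are natural. Let $\{(S_i,X_i,Y_i,Z_i)\}_{i=1}^n$ be i.i.d.\ tuples of zero-mean jointly Gaussian vectors. The source is $S^n$. The transmitter, the legitimate user and the eavesdropper observe $X^n$, $Y^n$ and $Z^n$, respectively.

In a code, the transmitter and the user take turns sending finitely many messages from finite sets. Each message depends on the sender's observation, its private randomness and the earlier messages. The eavesdropper sees the whole transcript $F$. The user forms $\hat S^n$ from $(F,Y^n)$. A tuple $(R,I_e,D)$ is achievable if, for every $\delta>0$, some code uses at most $n(R+\delta)$ nats for the transmitter's messages and satisfies
\begin{align}
\frac1n I(S^n;F,Z^n)\le I_e+\delta,\qquad
\frac1n\sum_{i=1}^n\E\big[(S_i-\hat S_i)(S_i-\hat S_i)^\top\big]\preceq D+\delta I .
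\end{align}
The feedback rate and the number of messages are not constrained. We write $I_e^{\min}(D)$ for the infimum of the achievable $I_e$ over all $R$. The problem of~\cite{EU} is the case $X=S$ without feedback.

Every code has the following two standard properties~\cite{AC,GA}:
\begin{align}
\Pr[F=f\mid x^n,y^n]&=\alpha_f(x^n)\,\beta_f(y^n)\quad\text{for some functions }\alpha_f,\beta_f,\label{rect}\\
I(X^n;Y^n|F,Z^n)&\le I(X^n;Y^n|Z^n).\label{mono}
\end{align}
The one-way problem has the following solution, which applies to general memoryless sources.

\begin{Theo}[\cite{VP}; see {\cite[Theorem 2]{EU}}]\label{thm:VP}
Without feedback, and with $X=S$, a tuple is achievable if and only if there are $U\to V\to X\to(Y,Z)$ such that $R\ge I(V;X|Y)$, $I_e\ge I(V;X)-I(V;Y|U)+I(X;Z|U)$, and some function of $(V,Y)$ meets the distortion constraint.
\end{Theo}

We also need nonlocal games. Let $\ntr$ be the trace divided by the dimension. A game consists of finite sets of questions and answers, a distribution $\pi$ on pairs of questions, and a set of losing tuples $(q,a,q',a')$. A synchronous strategy assigns to each question $q$ a family of orthogonal projections $\{P_{q,a}\}_a$ summing to the identity, all on one space $\mathbb{C}^n$. Its loss is the sum of $\pi(q,q')\,\ntr(P_{q,a}P_{q',a'})$ over the losing tuples.

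\begin{Theo}[\cite{JNVWY}; see {\cite[Theorem 1.1]{BCV}}]\label{thm:MIP}
There is an algorithm that maps a Turing machine to a game with the following property. If the machine halts, some synchronous strategy has loss $0$. Otherwise, every synchronous strategy has loss at least $1/2$.
\end{Theo}

\section{Vector Gaussian Sources}

An instance consists of the covariance matrix of $(S,X,Y,Z)$ and a matrix $D$. We write $K_{S|Y}$ for the conditional covariance of $S$ given $Y$. Our main result is the following.

\begin{Theo}\label{thm:main}
There is an algorithm that maps a Turing machine to an instance with rational entries, with $0\prec D\preceq K_{S|Y}$ and with no side information at the eavesdropper, such that:
\begin{itemize}
\item If the machine halts, then $I_e^{\min}(D)=0$. One feedback message followed by one forward message suffices.
\item If the machine does not halt, then $I_e^{\min}(D)\ge1$.
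\end{itemize}
\end{Theo}

The proof is in Section~\ref{sec:main}. Here we discuss its meaning.

By Theorem~\ref{thm:main}, it is undecidable whether a Gaussian source can be delivered with zero leakage rate. Also, $I_e^{\min}(D)$ cannot be approximated to within any constant factor, or to within an additive error of $1/3$. Both statements remain true if the number of messages is limited to any fixed number, provided that the two messages above are allowed.

It follows that $I_e^{\min}(D)$ is not given by any formula that can be evaluated to a prescribed accuracy. This excludes log-determinant programs over compact sets of matrices of computable size, such as those of~\cite{EU,XC}. Moreover, consider any algorithm that lists valid lower bounds on $I_e^{\min}(D)$. There is an instance with $I_e^{\min}(D)\ge1$ for which it never lists a positive bound, since otherwise the non-halting machines could be enumerated.

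The situation is very different when the transmitter sees the source exactly. Consider the general model of~\cite{EU},
\begin{align}
S=X,\qquad Y=H_YX+N_Y,\qquad Z=H_ZX+N_Z,\label{direct}
\end{align}
where $K_X\succ0$, the vectors $X,N_Y,N_Z$ are independent, and both noises have identity covariance.

\begin{Theo}\label{thm:closed}
For the model \eqref{direct} with feedback and $0\prec D\preceq K_{X|Y}$, the tuple $(R,I_e,D)$ is achievable if and only if
\begin{align}
R\ge\frac12\log\frac{|K_{X|Y}|}{|D|},\qquad
I_e\ge I(X;Z)+\frac12\log\frac{|D^{-1}+H_Z^\top H_Z|}{|K_{X|Y}^{-1}+H_Z^\top H_Z|}.
\end{align}
\end{Theo}

The proof is in Section~\ref{sec:closed}. Thus, with feedback, the rate and the leakage are minimized by the same code. The scheme first gives the user's side information to the transmitter, so it is related to the schemes for encoder side information in~\cite{ChK}.

\begin{Example}
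In the scalar case, let $p=1/K_X$, $g_Y=H_Y^2$, $g_Z=H_Z^2$ and $\alpha=1/D-p-g_Y>0$. The excess of the minimum leakage over $I(X;Z)$ is
\[
\frac12\log\Big(1+\frac{\alpha}{p+\max(g_Y,g_Z)}\Big)\quad\text{and}\quad
\frac12\log\Big(1+\frac{\alpha}{p+g_Y+g_Z}\Big)
\]
without feedback~\cite{EU} and with feedback, respectively. So feedback strictly helps whenever $g_Yg_Z>0$.
\end{Example}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We start with the instances. Fix $d$, a symmetric rational $d\times d$ matrix $\Lambda$ and a rational $\epsilon\in(0,1/16]$. Let $\Sigma=\diag(e_1,\dots,e_d)$ with $e_i=i/(2d)$. Take independent vectors
\[
A\sim\cN(0,\epsilon^{-2}I),\quad N\sim\cN(0,I),\quad
\xi_0\sim\cN\big(0,\Sigma(I-\Sigma)^{-1}\big),\quad \xi_1\sim\cN\big(0,(\epsilon\Sigma)^{-1}\big),
\]
and set
\begin{align}
B=A+N,\qquad T=A+B+\Lambda N,\qquad Q_0=N+\xi_0,\qquad Q_1=T+\xi_1 .
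\end{align}
Write $Q=(Q_0,Q_1)$. Note that $\E[N|Q_0]=(I-\Sigma)Q_0$ and $\Cov(N|Q_0)=\Sigma$.

One letter of the instance contains $k$ independent copies of $(A,B,Q)$ and an independent scalar $S_0\sim\cN(0,1)$:
\begin{align}
S=(S_0,Q^k),\quad X=(S_0,A^k),\quad Y=B^k,\quad D=\diag(D_0,K_{Q^k|B^k}).\label{instance}
\end{align}
Here $D_0\in(0,1)$, and we let $R_0=\frac12\log(1/D_0)$. The user has to learn $S_0$. To protect it, the terminals must extract a key from $(A,B)$ without revealing $Q$.

From now on $A,B,N,T,Q_0,Q_1$ denote blocks of $n$ copies. They lie in $\R^d\otimes\R^n=\R^m$, where $m=dn$, and $\Sigma,\Lambda$ stand for $\Sigma\otimes I_n,\Lambda\otimes I_n$. A random variable $W$ is \emph{admissible} if $(W,A,B)$ is independent of $(\xi_0,\xi_1)$. It is \emph{rectangular} if, in addition, the density of $(A,B)$ given $W=w$ has the form $f_w(a)g_w(b)e^{a\cdot b}$. The prior density of $(A,B)$ has this form, so by \eqref{rect} transcripts are rectangular. Define
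\begin{align}
\Psi(W)=I(A;B)-I(A;B|W)-I(W;Q),\qquad \Psi^*=\sup_n\sup_{W\text{ rectangular}}\frac{\Psi(W)}{n}.
\end{align}
For a transcript $W$, the quantity $\Psi(W)$ is the key rate expression of~\cite{GA} without an initial public phase.

By an \emph{involution} we mean a real symmetric matrix $J$ with $J^2=I$. For an involution of size $m$, let $\Pi=(I+J)/2$ and $\Pi^\perp=I-\Pi$, and define
\begin{align}
W_J=\Pi^\perp A+\Pi B=\tfrac12(A+B+JN),\qquad \Psi_J=h(W_J|Q)-\frac m2\log(2\pi e).
\end{align}
This corresponds to a scheme in which the terminals agree on the transmitter's version of the signal in one subspace, and on the user's version in its orthogonal complement. The next lemma is proved in Appendix~\ref{app:oper}.

\begin{Lem}\label{lem:oper}
For the instance \eqref{instance}, we have $I_e^{\min}(D)\ge R_0-k\Psi^*$. If $R_0<k\Psi_J/n$ for some $n$ and $J$, then $I_e^{\min}(D)=0$, with one feedback message followed by one forward message.
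\end{Lem}

We next find $\Psi^*$ to first order in $\epsilon$. Since $T=2W_J+(\Lambda-J)N$, the uncertainty that remains in $T$ is a quadratic function of $J$. Accordingly, let
\begin{align}
v(J)=\frac1n\big\|\Sigma^{1/2}(\Lambda-J)\Sigma^{1/2}\big\|_F^2,\qquad \cV_n=\max_J v(J),
\end{align}
where $\|\cdot\|_F$ is the Frobenius norm. Let $\psi_0=\frac1n[I(A;B)-I(A,B;Q_1|Q_0)]$. This number does not depend on $n$, is computable, and tends to infinity as $\epsilon\to0$. In the next two lemmas, $c>0$ is absolute, and $C$ and $\epsilon_0>0$ are computable from $d$ and $\Lambda$.

\begin{Lem}\label{lem:ach}
For all $n$ and $J$, we have $\Psi_J/n\ge\psi_0+\frac\epsilon2v(J)-C\epsilon^2$.
\end{Lem}

\begin{Lem}\label{lem:conv}
For all $\epsilon\le\epsilon_0$, all $n$ and all rectangular $W$, we have
\[
\Psi(W)/n\le\psi_0+\frac\epsilon2\cV_n+C\epsilon^{1+c}.
\]
\end{Lem}

The proofs are in Appendices~\ref{app:ach} and~\ref{app:conv}. Lemma~\ref{lem:conv} is the core of the paper. It allows any number of rounds and any distribution, and its error term does not depend on $n$.

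It remains to show that $\sup_n\cV_n$ is hard to compute. For rationals $c_i$ and $u_{ij}\ge0$, define
\begin{align}
\omega_n=\max_{J_1,\dots,J_d}\ \sum_ic_i\,\ntr J_i+2\sum_{i<j}u_{ij}^2\big(1-\ntr(J_iJ_j)\big),\label{omega}
\end{align}
where the maximum is over involutions of size $n$.

\begin{Lem}\label{lem:matrix}
For $t\in(0,1]$, let $\Lambda_{ii}=-t^2c_i/(2e_i^2)$, and let $\Lambda_{ij}=\Lambda_{ji}=-tu_{ij}(e_j-e_i)/(e_ie_j)$ for $i<j$. Put $v_0=\sum_ie_i^2+\sum_{i,j}e_ie_j\Lambda_{ij}^2$. Then, for all $n$,
\[
|\cV_n-v_0-t^2\omega_n|\le C't^3,
\]
where $C'$ is computable from $d$, $(c_i)$ and $(u_{ij})$.
\end{Lem}

\begin{Lem}\label{lem:game}
From a Turing machine one can compute $d$, $(c_i)$, $(u_{ij})$ and rationals $\theta$ and $\delta>0$ with the following property. If the machine halts, then $\omega_n\ge\theta$ for some $n$. Otherwise, $\omega_n\le\theta-\delta$ for all $n$.
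\end{Lem}

These lemmas are proved in Appendices~\ref{app:matrix} and~\ref{app:game}.

We now combine the lemmas. Given a machine, apply Lemma~\ref{lem:game}. Choose a rational $t\in(0,1]$ with $C't\le\delta/8$, and take $\Lambda$ from Lemma~\ref{lem:matrix}. Then choose a rational $\epsilon\le\epsilon_0$ so small that the error terms in Lemmas~\ref{lem:ach} and~\ref{lem:conv} are at most $\epsilon t^2\delta/16$, and that
\[
\psi_-=\psi_0+\frac\epsilon2\Big(v_0+t^2\big(\theta-\tfrac34\delta\big)\Big)>0 .
\]
Let $\psi_+=\psi_-+\epsilon t^2\delta/4$. If the machine halts, then $\Psi_J/n\ge\psi_+$ for some $n$ and $J$. Otherwise, $\Psi^*\le\psi_-$. Finally, choose $k$ with $k(\psi_+-\psi_-)\ge3$, and a rational $D_0$ with $k\psi_-+1\le R_0\le k\psi_-+2$. All these choices are computable. Lemma~\ref{lem:oper} gives $I_e^{\min}(D)=0$ in the first case and $I_e^{\min}(D)\ge1$ in the second. This proves Theorem~\ref{thm:main}.

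The number of letters $n$ needed in the halting case has no computable bound. Otherwise, we could decide halting by approximating finitely many of the $\omega_n$. The benefit of mixing letters already appears in small dimension.

\begin{Example}
Take $d=3$, $c_i=0$ and $u_{ij}=1$. For signs $J_i=\pm1$, at most two of the three pairs disagree, so $\omega_1=8$. Three reflections of the plane whose axes are $60^\circ$ apart have $\ntr(J_iJ_j)=-1/2$, so $\omega_2\ge9$. Take $t$ and then $\epsilon$ small. By Lemmas~\ref{lem:ach}--\ref{lem:matrix}, some two-letter Gaussian choice has $\Psi_J/2>\sup_W\Psi(W)$, where the supremum is over all single-letter rectangular $W$. This supremum covers single-letter interactive auxiliary random variables with any distribution and any number of rounds.
\end{Example}

\section{Proof of Theorem~\ref{thm:closed}}\label{sec:closed}

Let $G_Z=H_Z^\top H_Z$. We begin with the converse, and suppress the slack $\delta$. The rate bound follows from $nR\ge I(X^n;F|Y^n)$ and the maximum entropy property of Gaussian vectors. For the leakage, \eqref{mono} gives
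\[
I(X^n;F|Z^n)-I(X^n;F|Y^n,Z^n)=I(X^n;Y^n|Z^n)-I(X^n;Y^n|F,Z^n)\ge0 .
\]
The error $X_i-\hat S_i$ is independent of $N_{Z,i}$, and its average second moment is at most $D$. Estimate this error linearly from $Z_i-H_Z\hat S_i$, using the coefficient that is optimal for covariance $D$. The remaining error has average second moment at most $(D^{-1}+G_Z)^{-1}$. Since $K_{X|YZ}^{-1}=K_{X|Y}^{-1}+G_Z$, we obtain
\[
\frac1nI(X^n;F|Y^n,Z^n)\ge\frac12\log\frac{|D^{-1}+G_Z|}{|K_{X|Y}^{-1}+G_Z|}.
\]
Together, these inequalities give the leakage bound.

For achievability, let $Y'$ be a finite quantization of $Y$, and let $\hat Y=\E[Y|Y']$. The user sends a Slepian--Wolf index $F_1$ of $Y'^n$ at rate $H(Y'|X)+\delta$, from which the transmitter recovers $Y'^n$. By Fano's inequality, $H(F_1|X^n)\ge nH(Y'|X)-o(n)$. Hence
\[
I(X^n;F_1|Z^n)\le I(X^n;F_1)\le n\delta+o(n).
\]
Let $V=\Gamma X+N'$, where $N'$ is independent standard Gaussian noise and $\Gamma^\top\Gamma=D^{-1}-K_{X|Y}^{-1}$. Then $K_{X|VY}=D$. Write $\E[V|Y,Z]=L_YY+L_ZZ$, and set $U=V-L_Y\hat Y$.

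Apply Theorem~\ref{thm:VP} to the source $(X,Y')$ with side information $(Y,Y')$ and $Z$, taking both auxiliary variables equal to $U$. The user can form $V$ from $(U,Y')$, so the distortion constraint is met. The rate is $I(V;X|Y)=\frac12\log(|K_{X|Y}|/|D|)$. The forward message $F_2$ satisfies
\[
\frac1nI(X^n;F_2|F_1,Z^n)\le\frac1nI(X^n,Y'^n;F_2|Z^n)\le I(X,Y';U|Z)+\delta=h(U|Z)-h(N')+\delta .
\]
Now $U-L_ZZ=V-\E[V|Y,Z]+L_Y(Y-\hat Y)$. As the quantizer is refined, $h(U|Z)-h(N')$ is therefore asymptotically at most $\frac12\log|I+\Gamma K_{X|YZ}\Gamma^\top|$, which is the required value. The vanishing probability of a Slepian--Wolf error changes the normalized leakage and the distortion by $o(1)$. This completes the proof.

\section{Conclusions}

We studied secure lossy transmission of vector Gaussian sources with a public feedback link. For a directly observed source with independent side information noises, we found the whole region in closed form. For a source observed through noise, we showed that the minimum leakage is uncomputable, and that even the possibility of zero leakage is undecidable.

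The dimension of our instances grows with the Turing machine, and we do not know what happens in a fixed dimension. Our results also leave open the directly observed source with rate-limited feedback, or with correlated side information noises.

\appendix

\section{Proof of Lemma~\ref{lem:oper}}\label{app:oper}

Consider a code of length $n$ in which the distortion of $S_0$ is at most $D_0$. The slack $\delta$ is handled by continuity. Here $A,B,Q$ denote all $kn$ copies. Let $W=(F,S_0^n)$, which is rectangular by \eqref{rect}. We have
\begin{align}
nR_0&\le I(S_0^n;F,B)\nonumber\\
&=I(S_0^n;F)+I(S_0^n,A;B|F)-I(A;B|W)\nonumber\\
&\le I(S_0^n;F)+I(A;B)-I(A;B|W),
\end{align}
where the last step follows from \eqref{mono}. Since $S_0^n$ is independent of $Q$, the leakage equals $I(S_0^n;F)+I(W;Q)$. It is thus at least $nR_0-\Psi(W)\ge n(R_0-k\Psi^*)$.

For the second statement, group the copies into blocks of $n$. Let $W_1=\Pi^\perp A$ and $W_2=\Pi B$, regarded as vectors in the ranges of $\Pi^\perp$ and $\Pi$. If one range is trivial, the corresponding variable is omitted. Since $B-A$ is standard Gaussian, $h(W_1|B)$ and $h(W_2|A)$ are at most $\frac12\log(2\pi e)$ per dimension. On the other hand,
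\[
\Cov(W_J|Q)\succeq\Cov(W_J|Q,N)=(\epsilon^2I+4\epsilon\Sigma)^{-1}\succ I .
\]
Therefore $I(W_1;B)>I(W_1;Q)$ and $I(W_2;A)>I(W_2;Q)$. Also,
\begin{align*}
&I(W_1;B)+I(W_2;A)-I(W_1;W_2)-I(W_1,W_2;Q)\\
&\qquad=h(W_J|Q)-h(W_1|B)-h(W_2|A)\ge\Psi_J>nR_0/k .
\end{align*}
These mutual informations are finite, so the strict inequalities persist for fine enough finite quantizations $V_1,V_2$ of $W_1,W_2$. Hence there are rates with
\begin{gather*}
H(V_1|B)<r_1<H(V_1|Q),\qquad H(V_2|A)<r_2<H(V_2|Q),\\
r_K>nR_0/k,\qquad r_1+r_2+r_K<H(V_1,V_2|Q).
\end{gather*}

Over $\ell$ blocks, randomly bin $V_1^\ell$, $V_2^\ell$ and the pair $(V_1^\ell,V_2^\ell)$ at rates $r_1$, $r_2$ and $r_K$. Call the indices $F_1$, $F_2$ and $K$. By the Slepian--Wolf theorem, $V_1^\ell$ is decodable from $(F_1,B^\ell)$, and $V_2^\ell$ from $(F_2,A^\ell)$. Let $Q'$ be a finite quantization of $Q$. By~\cite[Theorem 1]{YAG}, the upper bounds on the rates imply that $(F_1,F_2,K)$ is asymptotically uniform and independent of $Q'^\ell$ in total variation. Thus, for some binning,
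\[
\ell(r_1+r_2+r_K)-H(F_1,F_2,K|Q^\ell)\le\ell\,I(V_1,V_2;Q|Q')+o(\ell).
\]
The mutual information on the right tends to zero as $Q'$ is refined.

The user sends $F_2$. The transmitter computes $K$. It then sends $F_1$, together with a rate-distortion index for $S_0$ added to $K$ as a one-time pad. The key is long enough because $r_K>nR_0/k$. By the last display, the leakage rate about $(S_0,Q)$ is arbitrarily small. The user recovers $K$ and the index, and estimates $Q$ by $\E[Q|B]$. Apart from decoding errors, the two estimation errors are independent, so the distortion matrix $D$ is met. Decoding errors have vanishing probability and contribute $o(1)$.

\section{Proof of Lemma~\ref{lem:ach}}\label{app:ach}

We have
\[
h(W_J|Q)=h(W_J)-I(W_J;Q_0)-I(A,B;Q_1|Q_0)+I(A,B;Q_1|Q_0,W_J).
\]
Since $W_J=A+\Pi N$, we get $h(W_J)-I(W_J;Q_0)\ge h(W_J|N)=h(A)$. Moreover, $h(A)-\frac m2\log(2\pi e)\ge I(A;B)-m\epsilon^2/2$. Next, $T=2W_J+(\Lambda-J)N$, and
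\[
K=\Cov(N|Q_0,W_J)=(\Sigma^{-1}+\epsilon^2\Pi)^{-1}\succeq(1-\epsilon^2)\Sigma .
\]
Hence
\[
I(A,B;Q_1|Q_0,W_J)=\frac12\log\big|I+\epsilon\,\Sigma^{1/2}(\Lambda-J)K(\Lambda-J)\Sigma^{1/2}\big|\ge\frac{\epsilon n}{2}v(J)-C\epsilon^2m,
\]
where we used $\log(1+x)\ge x-x^2/2$. Combining these bounds gives the lemma.

\section{Proof of Lemma~\ref{lem:conv}}\label{app:conv}

\subsection{Background}

For a random vector $V$ and a random $m\times m$ matrix $M$, we use the normalized norms
\[
\|V\|^2=\frac1m\E|V|^2,\qquad \|M\|_2^2=\E\,\ntr(MM^\top),\qquad \|M\|_1=\E\,\ntr\big((MM^\top)^{1/2}\big).
\]
By the Cauchy--Schwarz inequality, $\|\E[VV'^\top|W]\|_1\le\|V\|\,\|V'\|$. We write $\mmse(V|W)=\E|V-\E[V|W]|^2$.

Let $V$ be square integrable, and let $R_s=\sqrt sV+G$ with $G$ independent standard Gaussian noise. The I-MMSE identity~\cite{GSV} states that
\begin{align}
I(V;R_s|W)=\frac12\int_0^s\mmse(V|W,R_{s'})\,ds'\le\frac s2\mmse(V|W).\label{immse}
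\end{align}

The first lemma says that if $W$ reveals little about $Q_0$, then $N$ remains nearly white.

\begin{Lem}\label{lem:white}
Let $W$ be admissible with $I(W;Q_0)\le\eta m$. On an enlarged probability space there are standard Gaussian vectors $\xi$ and $G$, with $\xi$ independent of $(W,A,B)$ and $G$ independent of $W$, such that $\|N+\xi-\sqrt2G\|\le2\sqrt\eta$. Moreover,
\[
\|\E[N|W]\|\le2\sqrt\eta,\qquad \|\E[NN^\top|W]-I\|_1\le6\sqrt\eta .
\]
\end{Lem}
\begin{proof}
The covariance of $\xi_0$ is at most $I$. Adding independent noise to $\xi_0$ gives a standard Gaussian $\xi$ with $I(W;N+\xi)\le\eta m$. Talagrand's inequality~\cite{Talagrand} states that any law $P$ can be coupled with the standard Gaussian law $\gamma$ at mean squared distance at most $2D(P\|\gamma)$. Apply it to the law of $(N+\xi)/\sqrt2$ given $W=w$, and average over $w$. This gives $G$. The last two claims follow by comparing the conditional first and second moments of $N+\xi$ and $\sqrt2G$.
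\end{proof}

The second lemma is the only place where the rectangular form is used. It is proved in Appendix~\ref{app:split}.

\begin{Lem}\label{lem:split}
Let $W$ be rectangular and $0<\eta\le1$. Suppose that $I(W;Q_0)\le\eta m$ and $\|\Cov(A,B|W)\|_1\le\eta$. Then there are a square integrable vector $\mu$ and an involution $J$, both functions of $W$, such that
\[
\|A+B+JN-\mu\|\le C\eta^{1/8},
\]
where $C$ is absolute.
\end{Lem}

\subsection{Proof}

We call a quantity \emph{negligible} if it is at most $C\epsilon^c$, where $c>0$ is absolute and $C$ depends only on $d$ and $\Lambda$. All constants come from explicit inequalities and are computable. We take $\epsilon_0$ small enough that Lemma~\ref{lem:split} is always applied with $\eta\le1$.

For admissible $W$, define
\[
\Phi(W)=I(A,B;Q_1|Q_0,W)-I(W;Q_0)-I(A;B|W),
\]
so that $\Psi(W)=n\psi_0+\Phi(W)$. We use two properties of $\Phi$. First, for any function $\hat T$ of $(Q_0,W)$, \eqref{immse} gives
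\begin{align}
\Phi(W)\le\frac\epsilon2\E|\Sigma^{1/2}(T-\hat T)|^2-I(W;Q_0)-I(A;B|W).\label{P1}
\end{align}
Second, if $(W,R)$ is admissible and the terms are finite, then
\begin{align}
\Phi(W)-\Phi(W,R)&=I(R;Q|W)-I(R;A,B|W)+I(R;A|B,W)+I(R;B|A,W)\nonumber\\
&\le I(R;A|B,W)+I(R;B|A,W).\label{P2}
\end{align}

Fix a rectangular $W$. We may assume $\Phi(W)\ge0$, since otherwise there is nothing to prove. Taking $\hat T=0$ in \eqref{P1}, we get
\begin{align}
I(A;B|W)\le Cm/\epsilon .\label{crude}
\end{align}

\medskip\noindent\textbf{Step 1: weak observations.}
Let $L_s=\sqrt sA+G_A$ and $L'_s=\sqrt sB+G_B$, with independent standard Gaussian noises. Let $s,s'\in[\epsilon^{1/2},\epsilon^{1/4}]$. The variable $(W,L_s)$ is rectangular. By \eqref{P2} and \eqref{immse}, $\Phi(W,L_s)\ge-sm/2$. The estimate $\hat T=2L_s/\sqrt s$ has squared error at most $Cm/s$. Hence \eqref{P1} gives
\begin{align}
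I(W,L_s;Q_0)+I(A;B|W,L_s)\le C(s+\epsilon/s)\,m .\label{weak}
\end{align}
The same bound holds with $L'_s$ in place of $L_s$. The same argument also shows that
\begin{align}
I(W,L_s,L'_{s'};Q_0)\le C\epsilon^{1/4}m .\label{weak2}
\end{align}

\medskip\noindent\textbf{Step 2: each terminal finds a splitting.}
We have
\[
I(A;B|W,L_s)=I(A;B|W)-I(A;L_s|W)+I(A;L_s|B,W).
\]
By \eqref{immse}, the derivative of this function of $s$ is $-\frac m2\|V_s\|^2$, where
\[
V_s=\E[A|B,W,L_s]-\E[A|W,L_s].
\]
By \eqref{weak}, the function is at most $C\epsilon^{1/2}m$ at $s=\epsilon^{1/2}$, and it is nonnegative. So there is an $s\in[\epsilon^{1/2},\epsilon^{1/4}]$ with $\|V_s\|^2\le C\epsilon^{1/4}$. Fix this $s$, and put $W_A=(W,L_s)$.

Since $\mmse(A|B)\le m$, we have $\|A-\E[A|W_A]\|\le1+\|V_s\|$. Since $B=A+N$, it follows that $\|B-\E[B|W_A]\|\le C$. As $\Cov(A,B|W_A)=\Cov(V_s,B|W_A)$, the norm $\|\Cov(A,B|W_A)\|_1$ is negligible. Lemma~\ref{lem:split} now gives a function $\phi_A=(\mu_A,J_A)$ of $W_A$ such that
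\begin{align}
\|A+B+J_AN-\mu_A\|\quad\text{is negligible.}\label{splitA}
\end{align}
Exchanging the roles of $A$ and $B$ in this argument, we get $s'$ and a function $\phi_B=(\mu_B,J_B)$ of $W_B=(W,L'_{s'})$ such that $\|A+B+J_BN-\mu_B\|$ is negligible.

\medskip\noindent\textbf{Step 3: the two splittings agree.}
Subtracting, we see that $\|\mu_A-\mu_B-(J_A-J_B)N\|$ is negligible. By \eqref{weak2}, Lemma~\ref{lem:white} applies to $(W_A,W_B)$ with negligible $\eta$. Taking the conditional expectation given $(W_A,W_B)$ shows that $\|\mu_A-\mu_B\|$ is negligible. Hence so is $\|(J_A-J_B)N\|$. By the second moment bound of Lemma~\ref{lem:white}, so is $\|J_A-J_B\|_2$.

Regard $\phi_A$ and $\phi_B$ as vectors in $\R^{m+m^2}$. Since $\phi_B$ is a function of $(B,W)$ and independent noise, we conclude that
\begin{align}
\mmse(\phi_A|B,W)\le\E|\phi_A-\phi_B|^2\le\beta m,\quad\text{with $\beta$ negligible.}\label{beta}
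\end{align}

\medskip\noindent\textbf{Step 4: revealing the splitting.}
We cannot simply replace $W$ by $W_A$, because the loss in \eqref{P2} could be of order $sm$, which exceeds $\epsilon m$. Instead we reveal only $\phi_A$, which both terminals nearly know. Let $R_\tau=\sqrt\tau\phi_A+G_R$, with new standard Gaussian noise $G_R$. Then $I(R_\tau;B|A,W)=0$, and $I(R_\tau;A|B,W)\le\tau\beta m/2$ by \eqref{immse} and \eqref{beta}. Thus \eqref{P2} gives
\begin{align}
\Phi(W)\le\Phi(W,R_\tau)+\tau\beta m/2 .\label{loss}
\end{align}
Let $\iota(\tau)=I(A;B|W,R_\tau)$ and $u(\tau)=\mmse(\phi_A|W,R_\tau)$. Since
\[
\iota(\tau)=I(A;B|W)-I(\phi_A;R_\tau|W)+I(\phi_A;R_\tau|B,W),
\]
the function $\iota$ is absolutely continuous. By \eqref{immse} and \eqref{beta}, for almost every $\tau$,
\begin{align}
u(\tau)\le-2\iota'(\tau)+\beta m .\label{deriv}
\end{align}

\medskip\noindent\textbf{Step 5: estimating $T$.}
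Let $(\bar\mu,\bar J)=\E[\phi_A|W,R_\tau]$ and $\hat N=(I-\Sigma)Q_0$. Take $\hat T=\bar\mu+(\Lambda-\bar J)\hat N$, which is a function of $(Q_0,W,R_\tau)$. Then
\begin{align}
T-\hat T={}&(A+B+J_AN-\mu_A)+(\Lambda-J_A)(N-\hat N)\nonumber\\
&+(\mu_A-\bar\mu)-(J_A-\bar J)\hat N .\label{four}
\end{align}
The matrices $J_A$ and $\bar J$ have operator norm at most one, and they are functions of $(W_A,G_R)$. Apply Lemma~\ref{lem:white} to $W_A$. It shows that, given $(W_A,G_R)$, the second moment matrices of $N-\hat N$ and $\hat N$ are $\Sigma$ and $I-\Sigma$, up to errors that are negligible in $\|\cdot\|_1$. Therefore, up to negligible terms,
\[
\|\Sigma^{1/2}(\Lambda-J_A)(N-\hat N)\|^2\le\frac{\E\,v(J_A)}{d}\le\frac{\cV_n}{d},\qquad
\|(J_A-\bar J)\hat N\|^2\le\|J_A-\bar J\|_2^2 .
\]
Also, $\|\mu_A-\bar\mu\|^2+\|J_A-\bar J\|_2^2=u(\tau)/m$. Using \eqref{splitA} and \eqref{four}, we obtain
\[
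\|\Sigma^{1/2}(T-\hat T)\|\le\sqrt{\cV_n/d}+\sqrt{2u(\tau)/m}+\beta',
\]
where $\beta'$ is negligible, uniformly in $\tau$.

Choose $\gamma=\epsilon^{c}$, with $c>0$ so small that $\beta,\beta'\le C\gamma^3$. We have $(x+y)^2\le(1+\gamma)x^2+2y^2/\gamma$ and $\cV_n\le C$. Hence
\begin{align}
\E|\Sigma^{1/2}(T-\hat T)|^2\le n\cV_n+C\gamma m+\frac4\gamma u(\tau).\label{est}
\end{align}

\medskip\noindent\textbf{Step 6: integration.}
Let $\tau_0=\epsilon/\gamma^2$ and $\kappa=4\epsilon/\gamma$. Apply \eqref{P1} to $(W,R_\tau)$, and use \eqref{loss}, \eqref{deriv} and \eqref{est}. For almost every $\tau\in[0,\tau_0]$, we get
\[
\Delta:=\Phi(W)-\frac{\epsilon n}{2}\cV_n-C\epsilon\gamma m\le-\kappa\,\iota'(\tau)-\iota(\tau).
\]
Multiply by $e^{\tau/\kappa}/\kappa$ and integrate over $[0,\tau_0]$. Since $\iota\ge0$, this yields
\[
\Delta\,\big(e^{1/(4\gamma)}-1\big)\le\iota(0)\le Cm/\epsilon,
\]
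where the last step is \eqref{crude}. The factor $e^{1/(4\gamma)}$ grows faster than any power of $1/\epsilon$, so $\Delta\le C\epsilon\gamma m$. Thus $\Phi(W)/n\le\frac\epsilon2\cV_n+C\epsilon^{1+c}$, which proves Lemma~\ref{lem:conv}.

\section{Proof of Lemma~\ref{lem:split}}\label{app:split}

Let $K_1=\Cov(A|W)$, $K_2=\Cov(B|W)$ and $K_{12}=\Cov(A,B|W)$. The idea is that $K_1+K_2\approx I$ by whiteness, while the rectangular form forces $K_1K_2\approx0$.

We have $K_1+K_2=\Cov(N|W)+K_{12}+K_{12}^\top$. By Lemma~\ref{lem:white},
\begin{align}
\|K_1+K_2-I\|_1\le C\sqrt\eta .\label{sum}
\end{align}
Take $\xi$ and $G$ from Lemma~\ref{lem:white}, and set
\[
M_1=-\sqrt2\Cov(A,G|W),\qquad M_2=\sqrt2\Cov(B,G|W).
\]
We have $\Cov(A,N+\xi|W)=K_{12}-K_1$ and $\Cov(B,N+\xi|W)=K_2-K_{12}^\top$. Also, $G$ has identity covariance given $W$. Therefore
\begin{align}
\|M_j-K_j\|_1\le C\sqrt\eta,\qquad M_jM_j^\top\preceq2K_j,\qquad j=1,2 .\label{MK}
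\end{align}

\medskip\noindent\textbf{A variational inequality.}
Condition on $W=w$, and let $P$ be the law of $(A,B)$. We claim that any pair $(\tilde A,\tilde B)$ with the same marginals satisfies
\begin{align}
\E[\tilde A\cdot\tilde B]-I(\tilde A;\tilde B)\le\E[A\cdot B].\label{var}
\end{align}
By the rectangular form, $p(a,b)=p(a)p(b)e^{a\cdot b+\chi_1(a)+\chi_2(b)}$ for some functions $\chi_1,\chi_2$. We have $e^{-\chi_1(a)}=\int e^{a\cdot b+\chi_2(b)}p(b)\,db$. Restricting the integral to a bounded set shows that $\chi_1(a)\le C_w(1+|a|)$, and the same holds for $\chi_2$. Since
\[
0\le I(A;B)=\E[A\cdot B+\chi_1(A)+\chi_2(B)],
\]
both $\chi_1$ and $\chi_2$ are integrable, and $\E[\chi_1(A)+\chi_2(B)]\ge-\E[A\cdot B]$. If $\tilde P$ is the law of $(\tilde A,\tilde B)$, then
\[
0\le D(\tilde P\|P)=I(\tilde A;\tilde B)-\E[\tilde A\cdot\tilde B]-\E[\chi_1(A)+\chi_2(B)].
\]
This proves \eqref{var}.

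\medskip\noindent\textbf{A test coupling.}
Still given $W=w$, let $G_1,G_2$ be jointly Gaussian standard vectors with cross-covariance $-rI$, where $0<r\le1/2$. Draw $\tilde A$ from the law of $A$ given $G=G_1$. Independently, draw $\tilde B$ from the law of $B$ given $G=G_2$. This pair has the correct marginals, and
\[
I(\tilde A;\tilde B)\le I(G_1;G_2)\le mr^2 .
\]
Expand the centered functions $\E[A|G]$ and $\E[B|G]$ in Hermite polynomials. Let $a_\ell$ and $b_\ell$ be their components of degree $\ell$. Then $\langle a_1,b_1\rangle=-\frac12\tr(M_1M_2^\top)$, and
\[
\tr\Cov(\tilde A,\tilde B)=\sum_{\ell\ge1}(-r)^\ell\langle a_\ell,b_\ell\rangle\ge\frac r2\tr(M_1M_2^\top)-r^2\sqrt{\tr K_1\,\tr K_2}.
\]
Insert this in \eqref{var}, and average over $w$. Using \eqref{sum}, we get $\frac r2\E\,\ntr(M_1M_2^\top)\le\eta+Cr^2$. The choice $r=\sqrt\eta/2$ gives
\begin{align}
\E\,\ntr(M_1M_2^\top)\le C\sqrt\eta .\label{orth}
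\end{align}

\medskip\noindent\textbf{Rounding.}
Let $\bar K_j$ be obtained from $K_j$ by replacing each eigenvalue $\lambda$ with $\min(\lambda,1)$. Since $K_j-I\preceq K_1+K_2-I$, \eqref{sum} gives $\|K_j-\bar K_j\|_1\le C\sqrt\eta$. Let $\Delta_j=M_j-\bar K_j$. By \eqref{MK},
\[
\|\Delta_j\|_1\le C\sqrt\eta,\qquad \Delta_j\Delta_j^\top\preceq4K_j+2I\preceq6I+4(K_j-\bar K_j).
\]
Apply the inequality $x^2\le4x+2\max(x^2-6,0)$ to the singular values of $\Delta_j$. This gives
\[
\|\Delta_j\|_2^2\le4\|\Delta_j\|_1+8\|K_j-\bar K_j\|_1\le C\sqrt\eta .
\]
So \eqref{orth} implies $\E\,\ntr(\bar K_1\bar K_2)\le C\eta^{1/4}$. Together with \eqref{sum}, it follows that
\[
\E\,\ntr\big(\bar K_1(I-\bar K_1)\big)\le C\eta^{1/4}.
\]
Let $\Pi$ be the spectral projection of $K_1$ for the eigenvalues above $1/2$. The distance from $\lambda\in[0,1]$ to $\{0,1\}$ is at most $2\lambda(1-\lambda)$. Hence $\|K_1-\Pi\|_1$ and $\|K_2-\Pi^\perp\|_1$ are at most $C\eta^{1/4}$. Consequently,
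\[
\|\Pi^\perp(A-\E[A|W])\|^2+\|\Pi(B-\E[B|W])\|^2=\E\,\ntr(\Pi^\perp K_1+\Pi K_2)\le C\eta^{1/4}.
\]
With $J=2\Pi-I$, we have $A+B+JN=2(\Pi^\perp A+\Pi B)$. The lemma follows with $\mu=\E[A+B+JN|W]$.

\section{Proof of Lemma~\ref{lem:matrix}}\label{app:matrix}

Write $J$ in $n\times n$ blocks $J_{ij}$. In this appendix, $\|M\|^2=\ntr(MM^\top)$, and the $O(\cdot)$ terms are uniform in $n$. Let $\delta_{ij}=e_j-e_i$. Since $\sum_j\|J_{ij}\|^2=1$, we have
\[
\sum_{i,j}e_ie_j\|J_{ij}\|^2=\sum_ie_i^2-\sum_{i<j}\delta_{ij}^2\|J_{ij}\|^2 .
\]
Expanding $v(J)$ and inserting $\Lambda$, we get
\begin{align}
v(J)-v_0=t^2\sum_ic_i\,\ntr J_{ii}+\sum_{i<j}\big(4tu_{ij}\delta_{ij}\,\ntr J_{ij}-\delta_{ij}^2\|J_{ij}\|^2\big).\label{expand}
\end{align}

For the upper bound, let $J$ be a maximizer. Comparing it with $J=I$ in \eqref{expand} shows that $\|J_{ij}\|=O(t)$ for $i\ne j$. Let $D_i=J_{ii}$, which is a symmetric contraction. The equation $J^2=I$ gives, for $i\neq j$,
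\[
D_iJ_{ij}+J_{ij}D_j=-\sum_{l\ne i,j}J_{il}J_{lj},\qquad D_j^2=I-\sum_{l\ne j}J_{jl}J_{lj}.
\]
Both sums have normalized trace norm $O(t^2)$. Therefore $\ntr(D_iJ_{ij}D_j)=-\ntr J_{ij}+O(t^2)$, that is,
\[
\ntr J_{ij}=\ntr\Big(J_{ij}\frac{I-D_jD_i}{2}\Big)+O(t^2).
\]
Moreover, $\|\frac12(I-D_jD_i)\|^2\le\frac12(1-\ntr(D_iD_j))$. Apply the Cauchy--Schwarz inequality, and maximize over the value of $\|J_{ij}\|$. The $(i,j)$ term of \eqref{expand} is then at most
\[
2t^2u_{ij}^2\big(1-\ntr(D_iD_j)\big)+O(t^3).
\]
The objective in \eqref{omega} is affine in each matrix separately. So its maximum over symmetric contractions is attained at involutions. Hence $\cV_n-v_0\le t^2\omega_n+O(t^3)$.

For the lower bound, let $J_1,\dots,J_d$ attain $\omega_n$, and let $J^0=\diag(J_1,\dots,J_d)$. Let $M$ be the symmetric block matrix with zero diagonal blocks and with
\[
M_{ij}=\frac{u_{ij}}{\delta_{ij}}(I-J_iJ_j),\qquad i<j .
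\]
Then $J^0M=-MJ^0$, so $(J^0+tM)^2=I+t^2M^2$. Thus
\[
J=(J^0+tM)(I+t^2M^2)^{-1/2}
\]
is an involution. It is within $O(t^2)$ of $J^0+tM$ in operator norm. With $x_{ij}=1-\ntr(J_iJ_j)$, we have $\ntr M_{ij}=u_{ij}x_{ij}/\delta_{ij}$ and $\|M_{ij}\|^2=2u_{ij}^2x_{ij}/\delta_{ij}^2$. Substituting in \eqref{expand} gives $v(J)-v_0=t^2\omega_n+O(t^3)$.

\section{Proof of Lemma~\ref{lem:game}}\label{app:game}

Take the game of Theorem~\ref{thm:MIP}. Let $\mathcal L$ be its set of losing tuples with $\pi(q,q')>0$. Index the involutions by the pairs $i=(q,a)$, and let $P_i=(I+J_i)/2$. Define
\[
\mathcal E=\sum_q\ntr\Big(\big(I-\sum_aP_{q,a}\big)^2\Big)+\sum_{(q,a,q',a')\in\mathcal L}\ntr(P_{q,a}P_{q',a'}).
\]
All terms are nonnegative. After expansion, each $\ntr(P_iP_j)$ with $i\ne j$ has a nonnegative coefficient. So, for computable rationals $\theta_0$, $c_i$ and $w_{ij}\ge0$,
\[
\theta_0-\mathcal E=\sum_ic_i\,\ntr J_i+\sum_{i<j}w_{ij}\big(1-\ntr(J_iJ_j)\big).
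\]
If the machine halts, a strategy with loss zero gives $\mathcal E=0$. The strategy can be made real by identifying $\mathbb C^n$ with $\R^{2n}$, which preserves these normalized traces.

Conversely, suppose that $\mathcal E\le\delta_0\le1$. We use the following stability theorem of~\cite{MSSV}, stated for the normalized Frobenius norm. If projections $P_a$ satisfy $\|I-\sum_aP_a\|\le\eta\le1$, then there are projections $P'_a$ with $\sum_aP'_a=I$ and $\sum_a\|P_a-P'_a\|^2\le C_0\eta$, where $C_0$ is absolute. Applying it to each question, we get a synchronous strategy with loss at most
\[
\delta_0+2|\mathcal L|\,C_0^{1/2}\delta_0^{1/4}.
\]
Choose a rational $\delta_0>0$ that makes this less than $1/2$. If the machine does not halt, Theorem~\ref{thm:MIP} then implies $\mathcal E>\delta_0$ in every dimension.

Finally, choose rationals $u_{ij}\ge0$ with $\sum_{i<j}|2u_{ij}^2-w_{ij}|\le\delta_0/8$. This changes the objective by at most $\delta_0/4$. The lemma holds with $\theta=\theta_0-\delta_0/4$ and $\delta=\delta_0/2$.

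\begin{thebibliography}{99}
\bibitem{Wyner} A. D. Wyner. The wire-tap channel. \emph{Bell Syst. Tech. J.}, 1975.
\bibitem{CK} I. Csisz\'ar and J. K\"orner. Broadcast channels with confidential messages. \emph{IEEE Trans. Inf. Theory}, 1978.
\bibitem{Maurer} U. Maurer. Secret key agreement by public discussion from common information. \emph{IEEE Trans. Inf. Theory}, 1993.
\bibitem{AC} R. Ahlswede and I. Csisz\'ar. Common randomness in information theory and cryptography, Part I: Secret sharing. \emph{IEEE Trans. Inf. Theory}, 1993.
\bibitem{GA} A. Gohari and V. Anantharam. Information-theoretic key agreement of multiple terminals, Part I. \emph{IEEE Trans. Inf. Theory}, 2010.
\bibitem{AG} H. Abin and A. Gohari. On the source model key agreement problem. arXiv:2502.00294.
\bibitem{VP} J. Villard and P. Piantanida. Secure lossy source coding with side information at the decoders. arXiv:1009.3891.
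\bibitem{Yamamoto} H. Yamamoto. A source coding problem for sources with additional outputs to keep secret from the receiver or wiretappers. \emph{IEEE Trans. Inf. Theory}, 1983.
\bibitem{SRP} L. Sankar, S. R. Rajagopalan and H. V. Poor. Utility-privacy tradeoffs in databases: An information-theoretic approach. \emph{IEEE Trans. Inf. Forensics Security}, 2013.
\bibitem{Tyagi} H. Tyagi. Distributed function computation with confidentiality. \emph{IEEE J. Sel. Areas Commun.}, 2013.
\bibitem{EU} E. Ekrem and S. Ulukus. Secure lossy transmission of vector Gaussian sources. arXiv:1108.3544.
\bibitem{XC} Y. Xu and G. Chen. New proofs of extremal inequalities with applications. arXiv:2109.00377.
\bibitem{WSS} H. Weingarten, Y. Steinberg and S. Shamai. The capacity region of the Gaussian multiple-input multiple-output broadcast channel. \emph{IEEE Trans. Inf. Theory}, 2006.
\bibitem{GN} Y. Geng and C. Nair. The capacity region of the two-receiver Gaussian vector broadcast channel with private and common messages. \emph{IEEE Trans. Inf. Theory}, 2014.
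\bibitem{Li} C. T. Li. Undecidability of network coding, conditional information inequalities, and conditional independence implication. \emph{IEEE Trans. Inf. Theory}, 2023.
\bibitem{BSP} H. Boche, R. F. Schaefer and H. V. Poor. Shannon meets Turing: Algorithmic computability of the capacity of finite state channels. \emph{Commun. Inf. Syst.}, 2020.
\bibitem{BMZ} A. Bhattacharyya, A. Mehta and Y. Zhao. On the undecidability of quantum channel capacities. arXiv:2601.22471.
\bibitem{JNVWY} Z. Ji, A. Natarajan, T. Vidick, J. Wright and H. Yuen. $\mathrm{MIP}^*=\mathrm{RE}$. arXiv:2001.04383.
\bibitem{Eldan} R. Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme. \emph{Geom. Funct. Anal.}, 2013.
\bibitem{EM} A. El Alaoui and A. Montanari. An information-theoretic view of stochastic localization. \emph{IEEE Trans. Inf. Theory}, 2022.
\bibitem{Talagrand} M. Talagrand. Transportation cost for Gaussian and other product measures. \emph{Geom. Funct. Anal.}, 1996.
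\bibitem{Csiszar} I. Csisz\'ar. I-divergence geometry of probability distributions and minimization problems. \emph{Ann. Probab.}, 1975.
\bibitem{BCV} L. Bowen, M. Chapman and T. Vidick. The Aldous--Lyons conjecture II: Undecidability. arXiv:2501.00173.
\bibitem{ChK} Y.-K. Chia and K. Kittichokechai. On secure source coding with side information at the encoder. arXiv:1307.0974.
\bibitem{YAG} M. H. Yassaee, M. R. Aref and A. Gohari. Achievability proof via output statistics of random binning. \emph{IEEE Trans. Inf. Theory}, 2014.
\bibitem{GSV} D. Guo, S. Shamai and S. Verd\'u. Mutual information and minimum mean-square error in Gaussian channels. \emph{IEEE Trans. Inf. Theory}, 2005.
\bibitem{MSSV} L. Man\v{c}inska, P. Spaas, T. Spirig and M. Vernooij. Gap-preserving reductions and RE-completeness of independent set games. arXiv:2505.05253.
\end{thebibliography}

\end{document}
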